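\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:all}}
\newtheorem*{theoremB}{Theorem \ref{thm:four}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\begin{document}

\title[Pmc spheres in products of space forms]
{On spheres with parallel mean curvature in products of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sphere with non-zero parallel mean curvature vector field in a non-flat product of two surfaces of arbitrary constant curvatures is a rotational sphere in a totally geodesic hypersurface. We also prove a Hopf type theorem in $M^{n_1}(c_1)\times M^{n_2}(c_2)$, in all dimensions, when $c_1c_2\geq 0$ or $c_1+c_2=0$: every such sphere is rotational, or minimal in a hypersphere, or minimal in a product of two hyperspheres.
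\end{abstract}

\maketitle

\section{Introduction}

In 1951, Heinz Hopf used a holomorphic quadratic differential to prove that a sphere with constant mean curvature (a cmc sphere) in $\mathbb{R}^3$ is round (see \cite{H}). In higher codimension, the corresponding problem is to determine the spheres whose mean curvature vector field is non-zero and parallel in the normal bundle (pmc spheres). It was solved in space forms by Ferus, Chen and Yau \cite{F,C,Y}. Let $M^n(c)$ be the simply-connected space form of dimension $n$ and curvature $c$. Abresch and Rosenberg \cite{AR} showed that cmc spheres in $M^2(c)\times\mathbb{R}$ are rotational, and their theorem was extended to pmc spheres in $M^n(c)\times\mathbb{R}$ by Alencar, do Carmo and Tribuzy \cite{AdCT} (see also \cite{LV}). Complete pmc submanifolds of these products were then studied by Fetcu and Rosenberg \cite{FR}, by means of a Simons type formula and under pinching hypotheses.

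Much less is known when both factors have dimension at least two. A holomorphic differential exists on pmc surfaces in every product of two space forms, as shown by de Lira and Vit\'orio \cite{LV} and by Kowalczyk \cite{K}, but it controls only one component of the second fundamental form. Torralbo and Urbano \cite{TU} found a second differential in $M^2(c)\times M^2(c)$ and classified the pmc spheres there. Recently, Stas and Van der Veken \cite{SV} classified them in $M^2(c)\times M^2(-c)$. The case of $M^2(c_1)\times M^2(c_2)$ with $|c_1|\neq|c_2|$, which includes $\mathbb{S}^2\times\mathbb{R}^2$ and $\mathbb{H}^2\times\mathbb{R}^2$, is recorded as an open problem in \cite{MTV,SV}.

In this paper we solve that problem, and we also treat factors of arbitrary dimensions. No pinching, angle or embeddedness condition is assumed. We prove the following two theorems.

\begin{theoremA}
Let $\Sigma$ be a pmc sphere in $M^{n_1}(c_1)\times M^{n_2}(c_2)$, $(c_1,c_2)\neq(0,0)$, where $c_1c_2\geq 0$ or $c_1+c_2=0$. Then, up to interchanging the factors, either
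\begin{enumerate}
\item $\Sigma$ is diagonal, so that both its projections are homothetic minimal immersions into geodesic hyperspheres; or
\item $\Sigma$ lies in $M^{n_1}(c_1)\times\gamma$, for a geodesic $\gamma$. Its lift to $M^{n_1}(c_1)\times\mathbb{R}$ is rotational, or minimal in a geodesic hypersphere of a slice $M^{n_1}(c_1)$, or, when $c_1=0$, minimal in a hypersphere of $\mathbb{R}^{n_1+1}$.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
Let $\Sigma$ be a pmc sphere in $M^2(c_1)\times M^2(c_2)$, where $(c_1,c_2)\neq(0,0)$ is arbitrary. Then, up to interchanging the factors, $\Sigma$ is a rotational cmc sphere in a totally geodesic hypersurface $M^2(c_1)\times\gamma$.
\end{theoremB}

Theorem \ref{thm:all} applies to all of the products $\mathbb{S}^n\times\mathbb{S}^m$, $\mathbb{H}^n\times\mathbb{H}^m$, $\mathbb{S}^n\times\mathbb{H}^m$, $\mathbb{S}^n\times\mathbb{R}^m$ and $\mathbb{H}^n\times\mathbb{R}^m$ of standard space forms. Theorem \ref{thm:four} supplies the last case needed to conclude that pmc spheres in four-dimensional symmetric spaces are rotational (Corollary \ref{cor}).

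In place of a second holomorphic differential, we use the Ricci equation to estimate the index of the points where the mean curvature direction is umbilical. Counting such indices goes back to Hopf, and one of our steps is a Cauchy--Riemann inequality, as in \cite{AdCT0}. We show that at a point of negative index the sphere is tangent to one factor. This forces the other projection into a geodesic, except for some negative values of $c_2/c_1$. In dimension four we exclude these values by studying an overdetermined system of ordinary differential equations.

\section{Preliminaries}

Let $\bar M=M^{n_1}(c_1)\times M^{n_2}(c_2)$, with $n_1,n_2\geq2$ and $(c_1,c_2)\neq(0,0)$, and put
$$
\kappa=c_1+c_2.
$$
If $X_1$ and $X_2$ denote the components of a vector $X$ along the factors, then the curvature tensor of $\bar M$ is given by
\begin{equation}\label{eq:R}
(\bar R(X,Y)W)_j=c_j\{\langle Y_j,W_j\rangle X_j-\langle X_j,W_j\rangle Y_j\},\quad j=1,2.
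\end{equation}
Consider an immersed surface $x=(x_1,x_2):\Sigma\to\bar M$, with induced metric $g$, second fundamental form $\sigma$ and mean curvature vector field $H$.

\begin{definition}
The surface is a \textit{pmc surface} if $\nabla^{\perp}H=0$ and $H\neq0$, and a \textit{pmc sphere} if, in addition, $\Sigma$ is diffeomorphic to $\mathbb{S}^2$. It is \textit{pseudo-umbilical} if $\langle\sigma,H\rangle=|H|^2g$.
\end{definition}

\begin{definition}
The surface is \textit{diagonal} if there are positive constants $h,\lambda_1,\lambda_2$, with $\lambda_1+\lambda_2=1$, such that each $x_j$ induces the metric $\lambda_jg$ and is a minimal immersion into a geodesic hypersphere of $M^{n_j}(c_j)$ with principal curvature $h/\sqrt{\lambda_j}$.
\end{definition}

\begin{remark}
On a diagonal surface we have $|H_j|^2=\lambda_jh^2$ and $\bar\nabla H_j=-h^2dx_j$. Hence every diagonal surface is a pseudo-umbilical pmc surface with $|H|=h$.
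\end{remark}

We shall use the following three known results.

\begin{lemma}[\cite{C,Y}]\label{l:CY}
A pmc sphere in a space form is pseudo-umbilical, and it is minimal in a geodesic hypersphere with principal curvature $|H|$.
\end{lemma}

\begin{theorem}[\cite{H,AR}]\label{t:AR}
A sphere with non-zero constant mean curvature immersed in $M^2(c)\times\mathbb{R}$ is rotational.
\end{theorem}

\begin{theorem}[\cite{AdCT}]\label{t:AdCT}
A pmc sphere in $M^n(c)\times\mathbb{R}$, $c\neq0$, either lies in a slice $M^n(c)$ or is rotational, that is, invariant under a circle of rotations of $M^n(c)$.
\end{theorem}

From now on $\Sigma$ is a pmc sphere, and we rescale $\bar M$ so that $|H|=1$. For a positively oriented orthonormal frame field $\{e_1,e_2\}$, let $Z=(e_1-ie_2)/\sqrt2$. We extend the metric complex bilinearly and set
$$
S=\sigma(Z,Z),\qquad q=\langle S,H\rangle,
$$
$$
\zeta=\langle Z_2,Z_2\rangle,\quad t=\langle Z_2,\bar Z_2\rangle,\quad\eta=\langle Z_2,H_2\rangle,\quad\nu=|H_2|^2.
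$$
The analogous quantities for the first factor are $-\zeta$, $1-t$, $-\eta$ and $1-\nu$. All of these, as well as $Z_j=dx_j(Z)$, are regarded as components of tensors. Covariant derivatives are denoted by $D_Z$, $D_{\bar Z}$, or by subscripts, with $f_{Z\bar Z}=(f_Z)_{\bar Z}$. The equations of Gauss and Weingarten read
\begin{equation}\label{eq:GW}
D_ZZ_j=S_j,\qquad D_{\bar Z}Z_j=H_j,\qquad D_ZH_j=-Z_j-q\bar Z_j,
\end{equation}
and they give
\begin{equation}\label{eq:der}
\zeta_{\bar Z}=2\eta,\qquad\eta_{\bar Z}=\nu-t-\bar q\zeta,\qquad\nu_{\bar Z}=-2\bar\eta-2\bar q\eta.
\end{equation}

Next, we insert \eqref{eq:R} and \eqref{eq:GW} in the identity $D_{\bar Z}D_ZH-D_ZD_{\bar Z}H=\bar R(\bar Z,Z)H$. Taking the inner product with $Z$, we get
\begin{equation}\label{eq:Cod}
q_{\bar Z}=(c_1-\kappa t)\eta+\kappa\zeta\bar\eta.
\end{equation}
The components of the same identity along the two factors are
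\begin{equation}\label{eq:Ric}
\im(\bar qS_j+\bar\theta_jZ_j)=0,\quad j=1,2,
\end{equation}
where
\begin{equation}\label{eq:theta}
\theta_2=q_{\bar Z}+c_2\eta=\kappa\{(1-t)\eta+\zeta\bar\eta\},\qquad\theta_1=q_{\bar Z}-c_1\eta=\theta_2-\kappa\eta.
\end{equation}

By \eqref{eq:der} and \eqref{eq:Cod}, the quadratic differential $2q-(c_1-\kappa\nu)\zeta-\kappa\eta^2$ is holomorphic (cf. \cite{K,LV}). Since $\Sigma$ is a sphere, it follows that
\begin{equation}\label{eq:q}
2q=(c_1-\kappa\nu)\zeta+\kappa\eta^2.
\end{equation}
Thus $q$ is an analytic function of $(x,dx,H)$. By differentiating the last two equations in \eqref{eq:GW}, we see that, in isothermal coordinates, $\Phi=(x,\partial x,H)$ solves a system $\Delta\Phi=\mathcal{H}(\Phi,\partial\Phi)$ with $\mathcal{H}$ analytic. Therefore $x$ is real analytic, by \cite{M}.

\section{The index of the pseudo-umbilical points of a pmc sphere}\label{s:index}

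Throughout this section we assume that $q\not\equiv0$. Around a point $o\in\Sigma$ we use analytic frame fields and a conformal coordinate $z$ with $z(o)=0$ and $Z=\partial_z$ at $o$. The \textit{leading form} of an analytic germ is the first non-zero homogeneous term of its Taylor series in $z$ and $\bar z$.

The zeros of $q$ need not be isolated. However, real analytic germs form a unique factorization domain, so we can write $q=f\hat q$ near $o$, where $f$ is real and $\re\hat q$, $\im\hat q$ are coprime. Then $\hat q$ has no zeros in a punctured neighborhood of $o$, and we define $\ind(o)$ to be its winding number around $o$. The unit quartic differential $q/\bar q$ extends continuously to the complement of a finite set, and its winding number around $o$ is $2\ind(o)$. The Poincar\'e--Hopf theorem then gives
\begin{equation}\label{eq:PH}
\sum_{o\in\Sigma}\ind(o)=-4.
\end{equation}

\begin{lemma}\label{l:index}
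Each of the following conditions implies that $\ind(o)\geq0$.
\begin{enumerate}
\item Near $o$ we have $\psi_1\re q+\psi_2\im q=0$, where $\psi_1$ and $\psi_2$ are continuous real functions, not both zero at $o$.
\item At least half of the linear factors of the leading form of $q$ are multiples of forms $z-\alpha\bar z$ with $|\alpha|<1$.
\item Near $o$ we have $q_{\bar Z}=O(|q|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $\hat q$ is a non-zero real multiple of $\psi_2-i\psi_1$ in a punctured neighborhood of $o$, so that $\ind(o)=0$.

In the second case, the leading form of $f$ is real, and hence at most half of its factors are of the stated kind. Therefore the leading form $Q$ of $\hat q$ also satisfies the hypothesis. Let $j$ be its degree. As $\varepsilon\to0$, the holomorphic functions $\lambda\mapsto\varepsilon^{-j}\hat q(\varepsilon\lambda,\varepsilon/\lambda)$ converge uniformly to $Q(\lambda,1/\lambda)$ on $\frac12\leq|\lambda|\leq1$. On a circle of radius slightly less than $1$, each factor of the stated kind has winding number $1$, and every other factor has winding number $-1$. So, for small $\varepsilon$, our functions have non-negative winding number on that circle and, by the argument principle, also on $|\lambda|=1$.

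In the third case the leading form of $q$ is holomorphic, and (2) applies.
\end{proof}

\begin{proposition}\label{p:tangent}
If $\ind(o)<0$, then $dx_1$ or $dx_2$ vanishes at $o$. If, moreover, $\kappa=0$, then $S(o)=0$.
\end{proposition}

\begin{proof}
Note that $\hat q(o)=q(o)=0$.

\textbf{Case I: $\kappa=0$.} Here $c_1\neq0$, $\zeta(o)=0$ and $\theta_1=\theta_2=0$. Equation \eqref{eq:Ric} becomes $\im(\bar qS)=0$. As $\re\hat q$ and $\im\hat q$ are coprime, $S=\hat q\,\xi$ for a real analytic normal vector field $\xi$. In particular, $S(o)=0$. At $o$, the Codazzi equation and \eqref{eq:R} give
$$
\hat q_{\bar Z}\,\xi=(\bar R(\bar Z,Z)Z)^{\perp}=c_1Z_2^{\perp},
$$
where $Z_2^{\perp}=Z_2-tZ$ is the normal part of $Z_2$. This vector is isotropic, because $\zeta(o)=0$, and it is a complex multiple of a real vector. Hence it vanishes. Thus $Z_2=tZ$ at $o$, which forces $t=0$ or $t=1$.

\textbf{Case II: $\kappa\neq0$.} If $dx_j$ is injective at $o$, then $Z_j$ and $\bar Z_j$ are linearly independent, and \eqref{eq:Ric} gives $\theta_j=O(|q|)$. Since $\kappa q_{\bar Z}=c_2\theta_1+c_1\theta_2$, Lemma \ref{l:index} shows that $dx_1$ and $dx_2$ are not both injective at $o$. By symmetry, it remains to show that $dx_2$ does not have rank one at $o$.

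Suppose that it does. Near $o$, choose the frame field so that $X=dx_2(e_1)$ and $Y=dx_2(e_2)$ are orthogonal and $Y(o)=0$. Put
$$
\tau_1=\langle X,H_2\rangle,\quad\tau_2=\langle Y,H_2\rangle,\quad F=H_2-\frac{\tau_1}{|X|^2}X,\quad\sigma_{ij}=\sigma(e_i,e_j),
$$
and write $q=q_1-iq_2$. Equation \eqref{eq:q} becomes
\begin{equation}\label{eq:q12}
4q_1=(c_1-\kappa\nu)(|X|^2-|Y|^2)+\kappa(\tau_1^2-\tau_2^2),\qquad2q_2=\kappa\tau_1\tau_2.
\end{equation}
In particular, $|F|^2=c_1/\kappa$ at $o$. Since $S=H-\sigma_{22}-i\sigma_{12}$, equation \eqref{eq:Ric} with $j=2$ reads
$$
q_1(\sigma_{12})_2+q_2(\sigma_{22}-H)_2=\frac{\kappa}{2}\{(1-|X|^2)\tau_2X-(1-|Y|^2)\tau_1Y\}.
$$
We take the inner product with $F$ and with $\tau_1X$, and use $2q_2=\kappa\tau_1\tau_2$, to obtain
\begin{align}
q_1\langle\sigma_{12},F\rangle+q_2\{\langle\sigma_{22},F\rangle+1-|F|^2-|Y|^2\}&=0,\label{eq:rel1}\\
q_1\tau_1\langle\sigma_{12},X\rangle+q_2\{\tau_1\langle\sigma_{22}-H,X\rangle-|X|^2(1-|X|^2)\}&=0.\label{eq:rel2}
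\end{align}
By Lemma \ref{l:index}(1), the coefficients of $q_1$ and $q_2$ in both relations vanish at $o$. From \eqref{eq:rel1} we get $F(o)\neq0$, and so $c_1/\kappa>0$. At $o$ we also have $\langle D_{e_i}Y,X\rangle=0$, and therefore $e_i(\tau_2)=\langle D_{e_i}Y,F\rangle=\langle\sigma_{i2},F\rangle$. Hence
\begin{equation}\label{eq:dtau}
e_1(\tau_2)=0,\qquad e_2(\tau_2)=|F|^2-1=-\frac{c_2}{\kappa}\qquad\textnormal{at }o.
\end{equation}

Assume first that $\tau_1(o)\neq0$. Then $|F|^2<1$ at $o$, so $c_2/\kappa>0$. From \eqref{eq:q12}, \eqref{eq:dtau} and the real part of \eqref{eq:Cod}, we have, at $o$,
$$
e_1(q_2)=0,\qquad e_2(q_2)=-\frac{c_2}{2}\tau_1,\qquad e_1(q_1)+e_2(q_2)=c_1\tau_1.
$$
The Jacobian of $q=q_1-iq_2$ at $o$ is then $\frac14c_2(2c_1+c_2)\tau_1^2>0$. Thus $\ind(o)=1$, a contradiction.

Assume now that $\tau_1(o)=0$. Then \eqref{eq:rel2} gives $|X|=1$ at $o$, so $dx_1$ also has rank one there, with kernel spanned by $e_1$. The argument leading to \eqref{eq:dtau}, applied to $x_1$ and the frame $\{e_2,-e_1\}$, shows that $c_2/\kappa>0$ and that $e_2(\tau_1)=0$, $e_1(\tau_1)=c_1/\kappa$ at $o$. Let $\lambda_j=c_j/\kappa>0$, and let $(u,v)$ be the normal coordinates at $o$ determined by the frame. Up to terms of higher order,
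$$
\tau_1=\lambda_1u,\qquad\tau_2=-\lambda_2v,\qquad\nu=\lambda_1-\lambda_1u^2+\lambda_2v^2,
$$
where the last expansion comes from \eqref{eq:der}. By \eqref{eq:q12}, the leading form of $4q/\kappa$ is
$$
\lambda_1(1+\lambda_1)u^2-\lambda_2(1+\lambda_2)v^2+2i\lambda_1\lambda_2uv.
$$
Thus $\ind(o)=2$, again a contradiction.
\end{proof}

On the open set where $H_2\neq0$, let
$$
\beta=Z_2-\frac{\eta}{\nu}H_2
$$
be the part of $Z_2$ orthogonal to $H_2$.

\begin{remark}\label{r:geod}
If $\beta=0$ on a connected open set, then, by \eqref{eq:GW}, the vector field $H_2/|H_2|$ is parallel along $x_2$ there, and $dx_2$ takes its values in the line spanned by it. So $x_2$ maps this set, and by analyticity all of $\Sigma$, into a geodesic.
\end{remark}

\begin{proposition}\label{p:res}
Assume that $\ind(o)<0$, that $dx_2=0$ at $o$, and that $x_2(\Sigma)$ is not contained in a geodesic. Then $c_1\neq0$, and the number
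$$
k=\frac{\kappa}{c_1}=1+\frac{c_2}{c_1}
$$
is negative. If $H_2(o)=0$, then $k$ is rational. If $H_2(o)\neq0$, then the leading form of $\beta$ is $z^d\mathbf{b}$, for a complex vector $\mathbf{b}\neq0$, and either
$$
d\geq2\ \textnormal{ and }\ k=-\frac d2,\qquad\textnormal{or}\qquad d=1\ \textnormal{ and }\ -1\leq k<0.
$$
\end{proposition}

\begin{proof}
As $dx_1$ is injective at $o$, we have $q_{\bar Z}-c_1\eta=\theta_1=O(|q|)$. Hence $c_1\neq0$, by Lemma \ref{l:index}(3).

\textbf{Case I: $H_2(o)=0$.} Let $d\geq1$ be the order of vanishing of $Z_2$. Equations \eqref{eq:GW} give, successively,
$$
H_2=O(|z|^{d+1}),\qquad Z_2=z^d\mathbf{b}+O(|z|^{d+1}),\qquad S_2=d\,z^{d-1}\mathbf{b}+O(|z|^d),
$$
with $\mathbf{b}\neq0$. If $\langle\mathbf{b},\mathbf{b}\rangle\neq0$, then \eqref{eq:q} shows that the leading form of $q$ is holomorphic, which is impossible. So $\langle\mathbf{b},\mathbf{b}\rangle=0$. The inner product of $\bar qS_2+\bar\theta_2Z_2=q\bar S_2+\theta_2\bar Z_2$ with a local extension of $\mathbf{b}$ then yields
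$$
d\cdot q+\bar z\theta_2=O(|zq|+|z^2\theta_2|).
$$
It follows that $\bar z\theta_2=-d\cdot q+O(|zq|)$. On the other hand, \eqref{eq:Cod} and \eqref{eq:theta} give $kq_{\bar Z}=\theta_2+O(|z^2\theta_2|)$. Therefore the leading form $Q$ of $q$ satisfies
$$
k\bar z\,\partial_{\bar z}Q=-d\cdot Q.
$$
The eigenvalues of $\bar z\partial_{\bar z}$ on polynomials are non-negative integers, so $k$ is negative and rational.

\textbf{Case II: $\nu_0=\nu(o)>0$.} By Remark \ref{r:geod}, $\beta$ vanishes at $o$ to a finite order $d\geq1$. By \eqref{eq:GW}, we have, modulo $H_2$,
$$
D_{\bar Z}\beta\equiv\frac{\eta}{\nu}(\bar\beta+\bar q\beta),\qquad D_Z\beta\equiv S_2+\frac{\eta}{\nu}(\beta+q\bar\beta).
$$
Hence the leading form of $\beta$ is $z^d\mathbf{b}$, and that of the part of $S_2$ orthogonal to $H_2$ is $d\,z^{d-1}\mathbf{b}$. From \eqref{eq:der} we get $\eta=\nu_0\bar z+\lambda z+O(|z|^2)$ for some $\lambda\in\mathbb{C}$, and \eqref{eq:q} can be written as
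$$
2q=\frac{c_1}{\nu}\eta^2+(c_1-\kappa\nu)\langle\beta,\beta\rangle.
$$
So the leading form of $q$ is $Q=q_{20}z^2+q_{11}z\bar z+q_{02}\bar z^2$, with $q_{02}=c_1\nu_0/2$. The terms of degree $d+1$ in the part of \eqref{eq:Ric} orthogonal to $H_2$, for $j=2$, show that the polynomial
$$
\{d\cdot\bar Q+\kappa(\nu_0z+\bar\lambda\bar z)z\}z^{d-1}\mathbf{b}
$$
takes real values. We compare the coefficients of $z^{d+1}$ and $\bar z^{d+1}$.

If $d\geq2$, we get $(d+2k)q_{02}\mathbf{b}=0$, that is, $k=-d/2$. If $d=1$, we get $(1+2k)q_{02}\mathbf{b}=q_{20}\bar{\mathbf{b}}$. In this situation, $|1+2k|>1$ would give $|q_{20}|>|q_{02}|$, and $Q$ would have a factor $z-\alpha\bar z$ with $|\alpha|<1$, contradicting Lemma \ref{l:index}(2). Thus $-1\leq k\leq0$. Finally, $S(o)\neq0$ when $d=1$, so $k\neq0$ by Proposition \ref{p:tangent}.
\end{proof}

\section{Some Hopf type theorems for pmc spheres in products of space forms}

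We first deal with the case left aside in Section \ref{s:index}.

\begin{proposition}\label{p:pu}
A pseudo-umbilical pmc sphere in $\bar M$ is diagonal, or one of its projections is contained in a geodesic.
\end{proposition}

\begin{proof}
Since $q\equiv0$, equation \eqref{eq:Ric} reduces to $c_j\im(\bar\eta Z_j)=0$.

Suppose that $\eta\neq0$ on a small disk, and choose there the frame field so that $\eta$ is real. As $Z_1+Z_2=Z$ is not real, one of the curvatures vanishes, say $c_1$. Then $Z_2$ is real, and \eqref{eq:q} gives $\nu\zeta=\eta^2$. This is the equality case of the Schwarz inequality for $Z_2$ and $H_2$. Hence $\beta=0$ on the disk, and Remark \ref{r:geod} applies.

If $\eta\equiv0$, then \eqref{eq:der} shows that $\nu$ is constant, that $t=\nu$, and that $\zeta$ is holomorphic, hence zero. Thus $x_j$ induces the metric $\lambda_jg$, where $\lambda_j=|H_j|^2$ is constant. If some $\lambda_j$ vanishes, then $x_j$ is constant. Otherwise, $H_j$ is normal to $x_j$ and, by \eqref{eq:GW}, $x_j$ is a pmc sphere with mean curvature vector field $H_j/\lambda_j$. Lemma \ref{l:CY} now shows that $\Sigma$ is diagonal.
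\end{proof}

\begin{theorem}\label{thm:all}
Let $\Sigma$ be a pmc sphere in $M^{n_1}(c_1)\times M^{n_2}(c_2)$, $(c_1,c_2)\neq(0,0)$, where $c_1c_2\geq 0$ or $c_1+c_2=0$. Then, up to interchanging the factors, either
\begin{enumerate}
\item $\Sigma$ is diagonal, so that both its projections are homothetic minimal immersions into geodesic hyperspheres; or
\item $\Sigma$ lies in $M^{n_1}(c_1)\times\gamma$, for a geodesic $\gamma$. Its lift to $M^{n_1}(c_1)\times\mathbb{R}$ is rotational, or minimal in a geodesic hypersphere of a slice $M^{n_1}(c_1)$, or, when $c_1=0$, minimal in a hypersphere of $\mathbb{R}^{n_1+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is not diagonal and that neither projection is contained in a geodesic. Then $q\not\equiv0$, by Proposition \ref{p:pu}, and \eqref{eq:PH} provides a point of negative index. After ordering the factors suitably, Propositions \ref{p:tangent} and \ref{p:res} give $c_2/c_1<-1$, which contradicts the hypothesis.

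Thus a sphere that is not diagonal lies in, say, $M^{n_1}(c_1)\times\gamma$. Being simply connected, it lifts to a pmc sphere in $M^{n_1}(c_1)\times\mathbb{R}$. We conclude by Theorem \ref{t:AdCT} and Lemma \ref{l:CY}.
\end{proof}

\begin{remark}
In Proposition \ref{p:res}, the negative number $k$ is rational or at least $-1$. Therefore Theorem \ref{thm:all} also holds when $c_2/c_1$ is irrational and does not belong to $[-2,-1/2]$. We settle the remaining negative ratios only for $n_1=n_2=2$.
\end{remark}

For the rest of the paper, let $n_1=n_2=2$. We use the K\"ahler forms of $\bar M$, following \cite{TU}. Let $\omega_j$ be the area form of the $j$-th factor, and let $N$ be the unit normal vector field such that $\{e_1,e_2,H,N\}$ is a positively oriented orthonormal frame. Then $N$ is parallel in the normal bundle. We write $S=qH+ipN$ and set
$$
U=\omega_1(e_1,e_2),\quad V=\omega_2(e_1,e_2),\quad A=i\omega_1(Z,H),\quad B=i\omega_2(Z,H).
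$$
Since $*\omega_1=\omega_2$, we have $\omega_1(H,N)=V$ and $\omega_1(Z,N)=B$, and likewise $\omega_2(H,N)=U$ and $\omega_2(Z,N)=A$. The two forms are orthonormal, so that
\begin{equation}\label{eq:alg}
U^2+V^2+2|A|^2+2|B|^2=1,\qquad UV+2\re(A\bar B)=0,
\end{equation}
and they are parallel, so that
\begin{equation}\label{eq:sys}
\begin{aligned}
A_{\bar Z}&=U,&\quad A_Z&=qU+pV,&\quad U_Z&=-A-q\bar A-p\bar B,\\
B_{\bar Z}&=V,&\quad B_Z&=qV+pU,&\quad V_Z&=-B-q\bar B-p\bar A.
\end{aligned}
\end{equation}
Equation \eqref{eq:q} and the equations of Codazzi, Gauss and Ricci take the form
\begin{equation}\label{eq:GCR}
\begin{gathered}
2q=c_1A^2+c_2B^2,\qquad q_{\bar Z}=c_1UA+c_2VB,\qquad p_{\bar Z}=c_1UB+c_2VA,\\
K=1-|q|^2-|p|^2+c_1U^2+c_2V^2,\qquad q\bar p+\bar qp=\kappa UV,
\end{gathered}
\end{equation}
where $K$ is the Gaussian curvature of $\Sigma$.

In the next lemma we assume that $o$ satisfies the hypotheses of Proposition \ref{p:res}, and we put $l=c_2/c_1=k-1<-1$. The tangent plane at $o$ is that of the first factor, so $H=H_2$ at $o$, and the integer $d$ is defined. Consider the system
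\begin{equation}\label{eq:ode}
\begin{cases}
q'=q\{1+q-w(y-1)\},\\
w'=w(1+w)(y-1),\\
y'=(y+1)\{\frac12(y+q)-(1+w)(y+k)\},
\end{cases}
\end{equation}
in three real variables, and the functions
\begin{align*}
\mathcal{F}={}&l\{1-2l+(2l-3)q\}-8w^2(y^2-k^2)\\
&+2w\{(l^2-2)q-2ky(y+q)+(l-1)y+k(3l+1)\},\\
\mathcal{G}={}&-l(l+q)+\frac wq\Big\{\frac{l(y+q)^2}{1+w}+2(y^2-k^2)\Big\}.
\end{align*}

\begin{lemma}\label{l:curve}
There are real analytic functions $w(q)$ and $y(q)$, defined near $q=0$, whose graph is an invariant curve of \eqref{eq:ode} on which
\begin{equation}\label{eq:constraint}
k\mathcal{F}+c_2\mathcal{G}=0.
\end{equation}
Moreover, $y(0)=d$ and $w=uq^{d-1}+O(q^d)$, with $u\neq0$. If $d$ is odd, then $-1<w<0$ for all small $q\neq0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The zero set of $V$.} Choose the orientation of $\Sigma$ so that $U(o)=1$. The leading form of $A$ is $\bar z$, and that of $B=i\omega_2(\beta,H_2)$ is $b_0z^d$, with $b_0\neq0$. By \eqref{eq:alg}, the leading form of $V$ is $-2\re(b_0z^{d+1})$. Hence, near $o$, the set $V=0$ consists of $d+1$ regular analytic arcs crossing at equal angles, and $\nabla V\neq0$ away from $o$.

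Let $\Gamma$ be one of these arcs. Along $\Gamma\setminus\{o\}$, choose the frame field so that $A$ is real. Equations \eqref{eq:alg} and \eqref{eq:GCR} then give real functions $a$, $b$, $r$ with
$$
\sqrt2A=a,\qquad\sqrt2B=-ib,\qquad4q=c_1a^2-c_2b^2\neq0,\qquad p=-ir.
$$
Since $V_Z$ is imaginary, $e_1$ is tangent to $\Gamma$, and we choose its sign so that it is analytic at $o$. Since $A_Z+A_{\bar Z}$ is real, the frame field is parallel along $\Gamma$. If $s$ is the arc length, then \eqref{eq:sys} gives
\begin{equation}\label{eq:ab}
a_s=(1+q)U,\qquad b_s=rU.
\end{equation}

\textbf{Step 2: The derivatives of the Ricci equation.} Put $W=UV$. We differentiate the last equation in \eqref{eq:GCR} twice. As $f_{Z\bar Z}=f_{\bar ZZ}+2Kf$ for any quadratic differential $f$, we obtain
\begin{equation}\label{eq:R1}
\bar qp_Z=\kappa W_Z-\bar pq_Z-q\overline{p_{\bar Z}}-p\overline{q_{\bar Z}}
\end{equation}
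and, where $W\neq0$, the relation $T_1+T_2=\kappa T_3$, in which
\begin{gather*}
WT_1=2\re(\bar pq_{\bar ZZ}+\bar qp_{\bar ZZ}+q_{\bar Z}\overline{p_{\bar Z}})+2\kappa KW,\\
WT_2=2\re(\overline{q_Z}p_Z),\qquad WT_3=W_{Z\bar Z}.
\end{gather*}
We shall compute the limits of the functions $T_i$ on $\Gamma\setminus\{o\}$. From \eqref{eq:alg}, \eqref{eq:sys} and \eqref{eq:GCR}, we have
\begin{align*}
q_Z&=qq_{\bar Z}+p(c_1VA+c_2UB),\\
q_{\bar ZZ}&=q(c_1U^2+c_2V^2-2-c_1|A|^2-c_2|B|^2)+p(\kappa W-c_1A\bar B-c_2\bar AB),\\
p_{\bar ZZ}&=p(c_1U^2+c_2V^2-c_1|B|^2-c_2|A|^2)+q(\kappa W-c_1\bar AB-c_2A\bar B)-\kappa AB,\\
U_{Z\bar Z}&=-U\{1+|q|^2+|p|^2+c_1(|A|^2+|B|^2+V^2)\},\\
V_{Z\bar Z}&=-V\{1+|q|^2+|p|^2+c_2(|A|^2+|B|^2+U^2)\}.
\end{align*}
Extend the frame field to a neighborhood of a point of $\Gamma\setminus\{o\}$ so that $q$ remains real, and put $\mu=-W/(4q)$. By \eqref{eq:alg} and \eqref{eq:GCR}, the functions $a$, $b$, $r$ extend so that, modulo $V^2$,
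$$
\sqrt2A=a+ic_2b\mu,\quad\sqrt2B=c_1a\mu-ib,\quad p=-2\kappa\mu-ir,\quad4q=c_1a^2-c_2b^2.
$$
Substituting these expressions, we get, on $\Gamma\setminus\{o\}$,
\begin{align*}
T_1={}&\kappa\Big\{4c_1U^2+q^2+r^2+\frac{c_1a^2+c_2b^2}{4}\Big\}-c_1^2U^2-\frac{c_1^2+c_2^2}{2}(a^2+b^2),\\
T_3={}&-3(1+q^2+r^2)-c_2U^2-\frac{c_1a^2+c_2b^2}{2}+\frac{\kappa(a^2-b^2)-(c_1-c_2)rab}{2q}.
\end{align*}
In the same way, using \eqref{eq:R1}, we find that, modulo $V^2$,
\begin{equation}\label{eq:pZ}
\sqrt2q_Z=UP_1+iVP_2,\qquad\sqrt2qp_Z=V(rP_2-P_3)+iU(P_4-rP_1),
\end{equation}
where
\begin{align*}
P_1&=c_1qa-c_2rb,\\
P_2&=-c_2qb-c_1ra+\frac{c_2U^2}{4q}\{c_1(ra-qb)-2\kappa b\},\\
P_3&=\kappa a+(\kappa+c_2)(qa+rb)+\frac{U^2}{4q}\{\kappa(2\kappa+c_1)a+c_2P_1\},\\
P_4&=\kappa b+(\kappa+c_1)(ra-qb).
\end{align*}
Hence $qT_2=P_2P_4-P_1P_3$ on $\Gamma\setminus\{o\}$, and $T_1+T_2-\kappa T_3=0$ becomes
\begin{equation}\label{eq:long}
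\begin{aligned}
0={}&3\kappa-\frac{\kappa}{4}(c_1a^2+c_2b^2)-\frac{c_1^2+c_2^2}{2}(a^2+b^2)-c_1c_2q(a^2-b^2)\\
&+(c_1-c_2)^2rab-\frac{\kappa^2(a^2-b^2)+\kappa(c_1-c_2)rab}{2q}+\frac{r^2(c_2^2b^2-c_1^2a^2)}{q}\\
&+U^2\Big\{-c_2^2-c_1c_2q+\frac{c_2^2r^2}{q}+\frac{c_2}{2q^2}\big(c_1^2(ra-qb)^2-\kappa^2b^2\big)\Big\}.
\end{aligned}
\end{equation}
Also, since $-i\sqrt2\,r_s=p_Z+p_{\bar Z}$, equations \eqref{eq:GCR} and \eqref{eq:pZ} give
\begin{equation}\label{eq:r}
2qr_s=U(c_1qb+rP_1-P_4).
\end{equation}

\textbf{Step 3: A change of variables.} By \eqref{eq:ab}, we can use $a$ as an analytic parameter on $\Gamma$. Define
$$
w=\frac{c_2b^2}{4q},\qquad y=\frac{ra}{b}-q.
$$
Since $b$ vanishes to order $d$, these functions are analytic at $a=0$, where $y=d$ and $w$ vanishes to order $2d-2$. As $c_1c_2<0$, we have $-1<w<0$ for $a\neq0$, and also for $a=0$ if $d=1$. We substitute
$$
c_1a^2=4q(1+w),\quad c_2b^2=4qw,\quad ra=(y+q)b,\quad U^2=1-a^2-b^2.
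$$
Then \eqref{eq:ab} and \eqref{eq:r} become \eqref{eq:ode}, the prime standing for $\frac12(1+q)a\frac{d}{da}$. The coefficient of $U^2$ in \eqref{eq:long} becomes $c_1^2\mathcal{G}$, and the whole right hand side becomes $\frac{c_1}{l}(k\mathcal{F}+c_2\mathcal{G})$. This proves \eqref{eq:constraint}.

Since $q$ vanishes to order two at $a=0$, all the assertions of the lemma will follow once we show that $(q,w,y)$ is an even function of $a$. Its value at $a=0$ is an equilibrium of \eqref{eq:ode}. If its odd part has finite order $j$, then $j/2$ is an eigenvalue of the linearization of \eqref{eq:ode} at this equilibrium. For $d\geq2$ the eigenvalues are $1$, $d-1$ and $-(d+1)/2$, so this cannot happen.

For $d=1$, the equilibrium value $w_0$ of $w$ satisfies $2(1+w_0)(1+k)=1$, and hence $-1/2<w_0<0$. The eigenvalues are $1$ and the roots of $\lambda^2+(1+2w_0)\lambda+w_0$, which are less than $1$. So $j=1$. However, the set $V=0$ now consists of two orthogonal arcs, along each of which $p$ is imaginary in a parallel frame field tangent to the arc. A rotation of the frame through a right angle only changes the sign of $p$, so $D_{e_1}p$ and $D_{e_2}p$ are both imaginary at $o$. Since $p_{\bar Z}(o)=0$, both vanish. Thus $r_s(o)=0$, and \eqref{eq:ab} gives $b=r(o)a+O(a^3)$. It follows that $(q,w,y)$ has no linear term in $a$, which excludes $j=1$.
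\end{proof}

\begin{theorem}\label{thm:four}
Let $\Sigma$ be a pmc sphere in $M^2(c_1)\times M^2(c_2)$, where $(c_1,c_2)\neq(0,0)$ is arbitrary. Then, up to interchanging the factors, $\Sigma$ is a rotational cmc sphere in a totally geodesic hypersurface $M^2(c_1)\times\gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:AR}, it is enough to show that one projection of $\Sigma$ is contained in a geodesic. Suppose the contrary. There are no diagonal surfaces when $n_1=n_2=2$, so $q\not\equiv0$ by Proposition \ref{p:pu}. By \eqref{eq:PH} and Proposition \ref{p:tangent}, we can order the factors so that some point satisfies the hypotheses of Proposition \ref{p:res}. We shall prove that the curve given by Lemma \ref{l:curve} cannot exist.

\textbf{Case I: $d$ is odd.} Take a point of the curve with $q>0$ small, and follow the solution of \eqref{eq:ode} through it over its maximal interval $[0,T)$. It stays in the invariant region $q>0$, $-1<w<0$, $y>-1$. Although it need not correspond to points of $\Sigma$, it satisfies \eqref{eq:constraint}, by analyticity.

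The function $\Lambda=q(1+w)$ satisfies $\Lambda'=(1+q)\Lambda\geq\Lambda^2$, so $T<\infty$. Moreover,
$$
\Big(\log\frac{(y+1)\sqrt{\Lambda}}{q}\Big)'=\frac{1-y}{2}-(1+w)(1+k)\leq1+|1+k|.
$$
Hence $0<y+1\leq Cq\Lambda^{-1/2}\leq C\Lambda'\Lambda^{-3/2}$ for a constant $C$, and $y$ is integrable on $[0,T)$. From
$$
\Big(\log\frac{-w}{1+w}\Big)'=y-1,\qquad\Big(\log\frac{y+1}{\sqrt{\Lambda}}\Big)'=\frac{y-1}{2}-(1+w)(y+k),
$$
we see that, at $T$, the function $w$ has a limit in $(-1,0)$ and $(y+1)/\sqrt q$ has a finite positive limit. The solution is unbounded, because $T<\infty$. Therefore the increasing function $\Lambda$, and with it $q$, tends to infinity. We then have
$$
\mathcal{F}=-4kwqy+O(q),\qquad\mathcal{G}=O(q).
$$
As $k\neq0$ and $|wqy|$ grows like $q^{3/2}$, this contradicts \eqref{eq:constraint}.

\textbf{Case II: $d\geq4$ is even.} Now $l=-(d+2)/2$ and $w=O(q^3)$, so that, on our curve,
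$$
\mathcal{F}=l(1-2l)+l(2l-3)q+O(q^2),\qquad\mathcal{G}=-l^2-lq+O(q^2).
$$
By \eqref{eq:constraint}, these series are proportional. This gives $(1-l)(1+2l)=0$, a contradiction.

\textbf{Case III: $d=2$.} Now $k=-1$ and $l=-2$. Put $\epsilon=2u-1$. Comparing coefficients in \eqref{eq:ode}, we obtain
\begin{align*}
w&=uq+\frac25u\epsilon q^2+\frac{1}{175}u\epsilon(34u-37)q^3+O(q^4),\\
y&=2-\frac35\epsilon q+\frac{12}{175}\epsilon(u+2)q^2+O(q^3),
\end{align*}
and then
\begin{align*}
\mathcal{F}&=-10+14(u+1)q-\frac{62}{5}u\epsilon q^2+O(q^3),\\
\mathcal{G}&=-2(u+2)+\frac25\epsilon(8u-5)q+\frac{4}{175}u\epsilon(71-122u)q^2+O(q^3).
\end{align*}
These series are proportional, so $(u+2)\mathcal{F}=5\mathcal{G}$. The coefficients of $q$ and $q^2$ give, respectively,
$$
3u^2-13u-3=0\qquad\textnormal{and}\qquad u(2u-1)(3u-64)=0.
$$
The roots of the first equation are irrational and those of the second are rational. This contradiction completes the proof.
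\end{proof}

We end with the following consequence.

\begin{corollary}\label{cor}
Every pmc sphere in a simply-connected four-dimensional Riemannian symmetric space is invariant under a circle of ambient isometries.
\end{corollary}

\begin{proof}
Such a space is a real space form, a non-flat complex space form, a product $M^3(c)\times\mathbb{R}$, or a product $M^2(c_1)\times M^2(c_2)$. In the first case the pmc spheres are round, and in the second there are none (see \cite{F}, \cite{Hi} and the survey \cite{MTV}). The non-flat products are covered by Theorems \ref{t:AdCT} and \ref{thm:four}, together with the fact that cmc spheres in $M^3(c)$ are round.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} U.~Abresch and H.~Rosenberg, \textit{A Hopf differential for constant mean curvature surfaces in $\mathbb{S}^2\times\mathbb{R}$ and $\mathbb{H}^2\times\mathbb{R}$}, Acta Math. 193 (2004), 141--174.

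\bibitem{AdCT0} H.~Alencar, M.~do Carmo and R.~Tribuzy, \textit{A theorem of Hopf and the Cauchy--Riemann inequality}, Comm. Anal. Geom. 15 (2007), 283--298.

\bibitem{AdCT} H.~Alencar, M.~do Carmo and R.~Tribuzy, \textit{A Hopf theorem for ambient spaces of dimensions higher than three}, J. Differential Geom. 84 (2010), 1--17.

\bibitem{C} B.-Y.~Chen, \textit{On the surface with parallel mean curvature vector}, Indiana Univ. Math. J. 22 (1973), 655--666.

\bibitem{F} D.~Ferus, \textit{The torsion form of submanifolds in $E^N$}, Math. Ann. 193 (1971), 114--120.

\bibitem{FR} D.~Fetcu and H.~Rosenberg, \textit{On complete submanifolds with parallel mean curvature in product spaces}, Rev. Mat. Iberoam. 29 (2013), 1283--1306.

\bibitem{Hi} S.~Hirakawa, \textit{Constant Gaussian curvature surfaces with parallel mean curvature vector in two-dimensional complex space forms}, Geom. Dedicata 118 (2006), 229--244.

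\bibitem{H} H.~Hopf, \textit{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem{K} D.~Kowalczyk, \textit{Submanifolds of product spaces}, Ph.D. thesis, KU Leuven, 2011.

\bibitem{LV} J.~H.~de Lira and F.~Vit\'orio, \textit{Surfaces with constant mean curvature in Riemannian products}, Q. J. Math. 61 (2010), 33--41.

\bibitem{MTV} J.~M.~Manzano, F.~Torralbo and J.~Van der Veken, \textit{Parallel mean curvature surfaces in four-dimensional homogeneous spaces}, arXiv:1701.03740.

\bibitem{M} C.~B.~Morrey, \textit{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{SV} G.~Stas and J.~Van der Veken, \textit{Spheres with parallel mean curvature in $\mathbb{S}^2\times\mathbb{H}^2$}, arXiv:2509.08581.

\bibitem{TU} F.~Torralbo and F.~Urbano, \textit{Surfaces with parallel mean curvature vector in $\mathbb{S}^2\times\mathbb{S}^2$ and $\mathbb{H}^2\times\mathbb{H}^2$}, Trans. Amer. Math. Soc. 364 (2012), 785--813.

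\bibitem{Y} S.-T.~Yau, \textit{Submanifolds with constant mean curvature I}, Amer. J. Math. 96 (1974), 346--366.

\end{thebibliography}

\end{document}
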